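\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\def\R{\mathbb R}
\def\C{\mathcal C}

\title{The Felli--Schneider curve of the fractional Caffarelli--Kohn--Nirenberg inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ao, DelaTorre and Gonz\'alez conjectured that the fractional Caffarelli--Kohn--Nirenberg inequality has a Felli--Schneider curve: a curve on which the first non-radial eigenvalue at the radial minimizer vanishes, and on one side of which symmetry is broken. We construct this curve in dimensions $n\ge2$ for every order $\gamma\in(0,1)$. On one side no minimizer is radial. On the other the radial minimizer is non-degenerate and is a strict local minimizer among all functions. Every spherical harmonic mode crosses zero exactly once, and transversally. No formula for the radial minimizer is available, and we replace it by total positivity in the extension problem. We do not prove that the radial minimizer is a \emph{global} minimizer on the whole stable side.
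\end{abstract}

\section{Introduction and statement of the results}

Let $n\ge2$ and $\gamma\in(0,1)$. We study the inequality
\begin{equation}\label{CKN}
\Lambda\Big(\int_{\R^n}\frac{|u|^p}{|x|^{\beta p}}\,dx\Big)^{2/p}\le\int_{\R^n}\int_{\R^n}\frac{(u(x)-u(y))^2}{|x-y|^{n+2\gamma}|x|^\alpha|y|^\alpha}\,dy\,dx,
\qquad p=\frac{2n}{n-2\gamma+2(\beta-\alpha)},
\end{equation}
for $-2\gamma<\alpha\le0$ and $\alpha\le\beta<\alpha+\gamma$. For $\alpha\ge0$ minimizers are radial by rearrangement \cite{ADG}.

In the classical inequality, symmetry breaking was discovered by Catrina and Wang \cite{CW}. Felli and Schneider \cite{FS} found the curve across which the radial minimizer loses stability, by computing the spectrum of the linearized operator at an explicit solution. Dolbeault, Esteban and Loss \cite{DEL} then proved symmetry on the stable side.

For \eqref{CKN}, symmetry is known to break near the line $\beta=\alpha$ and near $\alpha=-2\gamma$ \cite{ADG,MN1}, and to hold for $p$ close to $2$ \cite{DGK}. Non-degeneracy in all directions was proved for $\alpha=0$ in \cite{MN2} and for $\alpha\ge0$ in \cite{DGK}. The existence of a Felli--Schneider curve is conjectured in \cite[Section 7]{ADG}. The obstacle is that the radial minimizer is not explicit and, unlike in the local case, cannot be followed through the parameters by rescaling.

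To state the results, put
\[
k=\frac{n-2\gamma}{2},\qquad 2^*_\gamma=\frac nk,\qquad u(x)=|x|^{\alpha-k}\,v\Big(\log|x|,\frac{x}{|x|}\Big).
\]
By \cite[Section 3]{ADG}, \eqref{CKN} becomes
\begin{equation}\label{cyl}
\int_\C v\,(P+\tau)v\ \ge\ S\|v\|_{L^p(\C)}^2,\qquad \C=\R\times\mathbb S^{n-1}.
\end{equation}
Here $P$ is the conformal fractional Laplacian on $\C$, and $\tau=C(\alpha)$ for a smooth bijection $C:(-2\gamma,0]\to[0,\infty)$ with $C'<0$ (see \cite[Appendix A]{ADG} and \cite[Section 2.1]{DGK}). We use the parameters
\[
(\tau,p)\in\mathcal P:=[0,\infty)\times(2,2^*_\gamma].
\]
On spherical harmonics of degree $m$, $P$ acts as the Fourier multiplier $P_m$ with symbol \cite{DG}
\begin{equation}\label{symbol}
\Theta_m(\xi)=4^\gamma\,\frac{\big|\Gamma\big(\frac{k+2\gamma+m+i\xi}{2}\big)\big|^2}{\big|\Gamma\big(\frac{k+m+i\xi}{2}\big)\big|^2}.
\end{equation}
We write $c=\Theta_0(0)$ for the Hardy constant. A minimizer of \eqref{cyl} among functions of $t$ alone is called a \emph{radial minimizer}. After normalization it solves
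\begin{equation}\label{ODE}
P_0v+\tau v=v^{p-1},\qquad 0<v\in H^\gamma(\R).
\end{equation}
The linearized operator $L=P+\tau-(p-1)v^{p-2}$ on $\C$ splits into the operators
\[
L_m=P_m+\tau-(p-1)v^{p-2}\ \text{ on }L^2(\R),\qquad \lambda_m:=\inf\operatorname{spec}L_m .
\]

\begin{theorem}[Felli--Schneider curve]\label{thm1}
The radial minimizer is unique up to multiples and dilations. There is $h\in C^1((-2\gamma,0])$ such that $h(\alpha)-\alpha$ decreases strictly from $\gamma$ to $0$ and the following holds.
\begin{itemize}
\item[(i)] If $\beta<h(\alpha)$, then $\lambda_1<0$. The radial minimizer is not a local minimizer of \eqref{CKN}, and no minimizer is radial.
\item[(ii)] If $\beta=h(\alpha)$, then $\lambda_1=0$ and $\dim\ker L=n+1$.
\item[(iii)] If $\beta>h(\alpha)$, then $\lambda_1>0$ and $\ker L=\langle v'\rangle$. The radial minimizer is a strict local minimizer of \eqref{CKN}, modulo multiples and dilations.
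\end{itemize}
Moreover, on the curve, for $\alpha<0$,
\begin{equation}\label{bounds}
(2^*_\gamma-2)\,c\ <\ (p-2)\big(C(\alpha)+c\big)\ <\ \Theta_1(0)-\Theta_0(0).
\end{equation}
\end{theorem}

The ratio of the two bounds in \eqref{bounds} tends to $1$ as $n\to\infty$. They also show that the curve enters the corner $\alpha=-2\gamma$, $p=2$ with $p-2$ comparable to $1/C(\alpha)$. This gives the exact order of the behavior observed in \cite[Theorem 1.4]{ADG}.

The higher modes behave in the same way. Let $N_m$ be the dimension of the space of spherical harmonics of degree $m$.

\begin{theorem}[Morse index and bifurcation]\label{thm2}
There are $C^1$ functions $0\le\tau_1<\tau_2<\cdots$ on $(2,2^*_\gamma]$, with $\tau_m'<0$, such that $\lambda_m(\tau,p)$ has the sign of $\tau_m(p)-\tau$. The Morse index of $L$ is
\[
1+\sum_{m\ge1:\ \tau_m(p)<\tau}N_m,
\]
and $\ker L=\langle v'\rangle$ off the curves $\tau=\tau_m(p)$. For $p<2^*_\gamma$, positive non-radial solutions of $(P+\tau)v=v^{p-1}$ bifurcate from the radial minimizer at every $\tau_m(p)$.
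\end{theorem}

Both theorems follow from the next estimate, which is the main point of the paper.

\begin{theorem}[Transversality]\label{thm3}
Let $m\ge1$ and suppose that $\lambda_m(\tau,p)=0$. Let $\phi>0$ span $\ker L_m$, with $\|\phi\|_{L^2}=1$. Then $\lambda_m$ is differentiable at $(\tau,p)$, and
\[
\partial_\tau\lambda_m\le-(p-2),\qquad \partial_p\lambda_m\le-\int_\R v^{p-2}\phi^2\,dt .
\]
\end{theorem}

These derivatives involve the response of $v$ to the parameters. It is given by $L_0^{-1}$, and $L_0$ has no maximum principle. We control it through the extension, which in polar coordinates is a product diffusion on a half-strip. A decreasing boundary potential is supermodular there. This makes ratios of ground states monotone, as well as the ratio of a suitable response to the ground state of the extended linearized operator. Chebyshev's inequality then gives Theorem \ref{thm3}.

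The correlation inequalities we use are classical \cite{FKG,KM,KR}. Propagating them by the Trotter formula imitates the treatment of log-concavity by Brascamp and Lieb \cite{BL}. The route from two orthogonality relations to non-degeneracy, and from there to uniqueness by continuation, is that of \cite{FL,FLS}. Continuation in the Hardy coupling at fixed order is also used in \cite{GWZ}, for a different equation.

Two limitations should be stated. First, Theorem \ref{thm1} is the fractional counterpart of \cite{FS}, not of \cite{DEL}. It does not exclude that, somewhere on the stable side, a distant non-radial function has lower energy. That part of the conjecture is not proved here.

Second, we need radial non-degeneracy. This is \cite[Theorem 1.5]{ADG}: for every positive solution of \eqref{ODE}, $\ker L_0=\langle v'\rangle$. The proof there is only sketched, and we were not able to reconstruct it. We therefore prove what we need by a different method when $n\ge4$, and when $n=3$ and $\gamma\ge\frac12$. For $n=2$, and for $n=3$ with $\gamma<\frac12$, our theorems rest on the published statement. No other step distinguishes between dimensions.

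Section \ref{sec2} collects preliminaries and Section \ref{sec3} contains the comparison principle. Section \ref{sec4} treats the radial problem. The theorems are proved in Sections \ref{sec5} and \ref{sec6}, and the Appendix contains an identity for the symbol.

\section{The conformal fractional Laplacian on the cylinder}\label{sec2}

Write the Caffarelli--Silvestre extension \cite{CS} in the coordinates $e^t(\theta\cos\rho,\sin\rho)$, $0<\rho<\pi/2$, and multiply it by $e^{kt}$. With
\[
\varpi(\rho)=d_\gamma\sin^{1-2\gamma}\!\rho\,\cos^{n-1}\!\rho,\qquad d_\gamma=\frac{2^{2\gamma-1}\Gamma(\gamma)}{\Gamma(1-\gamma)},\qquad \ell_m=m(m+n-2),
\]
this gives
\begin{equation}\label{fibre}
\Theta_m(\xi)=\min_{f(0)=1}\int_0^{\pi/2}\Big[f'^2+\Big(k^2+\xi^2+\frac{\ell_m}{\cos^2\rho}\Big)f^2\Big]\varpi\,d\rho .
\end{equation}
Thus $\Theta_m(\xi)$ is strictly increasing in $m$ and in $|\xi|$. The operator $P-c$ is a singular integral with kernel a multiple of $(\cosh(t-t')-\theta\cdot\theta')^{-(n+2\gamma)/2}$. By the Funk--Hecke formula, $P_m-P_0$ is therefore convolution with a non-negative integrable function, so
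\begin{equation}\label{Dm}
\Theta_m(\xi)-\Theta_0(\xi)\le D_m:=\Theta_m(0)-\Theta_0(0).
\end{equation}

Add $\tau f(0)^2$ to the form in \eqref{fibre} at $\xi=0$, and let $(\sigma_j^2,f_j)$ be its normalized eigenpairs in $L^2(\varpi)$. We have $\sigma_j\ge k+m$, because $\cos^m\rho$ is the ground state when $\tau=0$. For $\omega\ge0$,
\begin{equation}\label{green}
\frac1{\Theta_m(\sqrt{\xi^2+\omega})+\tau}=\sum_j\frac{f_j(0)^2}{\xi^2+\omega+\sigma_j^2}.
\end{equation}
Hence the convolution kernel $G$ of this multiplier is positive, and $e^{\kappa|t|}G\in L^1$ for $\kappa<k+m$.

Suppose that $f\in L^2$ solves $f=G*(Af)$, with $A$ bounded and vanishing at infinity. The usual bootstrap shows that $f$ is bounded and continuous. Moreover,
\begin{equation}\label{decay}
e^{\kappa|t|}f\in L^2(\R)\qquad\text{for }\kappa<k+m .
\end{equation}
To see this, apply Young's inequality with the weight $e^{\kappa\min(|t|,R)}$, absorb the region where $A$ is small, and let $R\to\infty$.

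\subsection{Radial solutions}

Since $n\ge2$, every $p\le2^*_\gamma$ is subcritical for $H^\gamma(\R)$. So solutions of \eqref{ODE} are bounded and belong to $H^{1+2\gamma}(\R)$, and convergence of solutions in $H^\gamma$ implies uniform convergence. By moving planes \cite[Theorem 1.3]{ADG}, every solution is, after a translation, even and decreasing for $t>0$.

We call such a solution a \emph{ground state} if $L_0$ has exactly one negative eigenvalue on even functions. Radial minimizers exist \cite[Section 3]{ADG} and, after a translation, are ground states. Note that
\begin{equation}\label{Lv}
L_0v=-(p-2)v^{p-1},\qquad L_0v'=0 .
\end{equation}
The kernel of $P_0$ decreases strictly in $|t-t'|$, and $v'$ has one sign for $t>0$. By the Perron--Frobenius argument, $L_0\ge0$ on odd functions, with kernel $\langle v'\rangle$. By the same argument, $\lambda_m$ is a simple eigenvalue with an even positive eigenfunction whenever it lies below the essential spectrum $[\Theta_m(0)+\tau,\infty)$.

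\subsection{The extension on a half-strip}

We identify even functions with functions of $t>0$. Let $\Omega=(0,\infty)\times(0,\pi/2)$, with the measure $\varpi\,dt\,d\rho$, and let $\mathbb H$ be the corresponding $H^1$ space. A function $W\in\mathbb H$ has a trace $w$ on $\{\rho=0\}$, and by Cauchy--Schwarz
\begin{equation}\label{trace}
\|W(\cdot,\rho)-w\|_{L^2(0,\infty)}\le C\rho^\gamma\|W\|_{\mathbb H},\qquad 0<\rho<1 .
\end{equation}
Let $\mathcal A$ be the class of continuous non-increasing functions on $[0,\infty)$ that tend to zero. For $A\in\mathcal A$, let $H_{A,m}$ be the operator in $L^2(\Omega)$ with quadratic form
\[
\int_\Omega\Big[W_t^2+W_\rho^2+\Big(k^2+\frac{\ell_m}{\cos^2\rho}\Big)W^2\Big]\varpi\,dt\,d\rho+\int_0^\infty(\tau-A)w^2\,dt .
\]
The term containing $A$ is form-compact, so the essential spectrum lies in $[k^2,\infty)$.

Each $W$ is the sum of the minimal extension of its trace and of a function with zero trace, and the two parts are orthogonal for the form. By \eqref{fibre}, $H_{A,m}$ therefore has the same Morse index as $P_m+\tau-A$ on even functions, and the two kernels correspond under extension.

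If $\inf\operatorname{spec}H_{A,m}=-\omega\le0$, this number is a simple eigenvalue. Its eigenfunction, the \emph{principal eigenfunction}, is smooth and positive in $\Omega$, and it is the only positive eigenfunction. By \eqref{green}, its trace is positive, bounded and continuous.

\section{Total positivity in the extension}\label{sec3}

Order $\Omega$ coordinatewise, and denote the minimum and maximum of two points by $x\wedge y$ and $x\vee y$. A function on $\Omega$ is \emph{decreasing} if it is non-increasing in each variable. For $f,g\ge0$ write $f\succeq g$ if
\[
f(x\wedge y)\,g(x\vee y)\ge f(x)\,g(y)\qquad\text{for a.e. }(x,y)\in\Omega\times\Omega .
\]
This relation passes to $L^2$ limits, and for continuous functions it holds at every pair of points. For continuous functions it has three immediate consequences.
\begin{itemize}
\item If $f\succeq g$ and $g>0$, then $f/g$ is decreasing.
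\item If $g\succeq g$ and $F\ge0$ is decreasing, then $Fg\succeq g$.
\item If $g\succeq g$, $g>0$ and $\rho'<\rho$, then $g(t,\rho)/g(t,\rho')$ is non-decreasing in $t$.
\end{itemize}
By \eqref{trace}, these monotonicity statements extend to traces.

We use two classical theorems. The first is the four functions inequality \cite[Theorem 2.1]{KR}: if non-negative functions on a product of intervals satisfy $f_1(x)f_2(y)\le f_3(x\wedge y)f_4(x\vee y)$, then $\int f_1\int f_2\le\int f_3\int f_4$ for every product measure. The second \cite{KM} is that the transition density $q$ of a one-dimensional diffusion satisfies $q(a,b)q(a',b')\ge q(a,b')q(a',b)$ for $a<a'$ and $b<b'$.

Throughout, $\chi_\epsilon(\rho)$ is continuous, non-increasing and supported in $[0,\epsilon]$, with $\int\chi_\epsilon\varpi\,d\rho=1$.

\begin{proposition}[Comparison]\label{comparison}
Let $B\in\mathcal A$, $A-B\in\mathcal A$ and $m\ge l\ge0$. If $f\succeq g$ are continuous functions in $L^2(\Omega)$, then
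\[
e^{-sH_{A,m}}f\succeq e^{-sH_{B,l}}g\qquad\text{for all }s>0 .
\]
If both operators have non-positive spectral bottom, their principal eigenfunctions satisfy $\Psi_{A,m}\succeq\Psi_{B,l}$.
\end{proposition}

\begin{proof}
Let $H^0=-\partial_t^2-\varpi^{-1}\partial_\rho(\varpi\,\partial_\rho)+k^2$ with natural boundary conditions. Up to a constant factor, its heat kernel $K$ is the product of two one-dimensional transition densities. Hence
\[
K(x\wedge y,x'\wedge y')\,K(x\vee y,x'\vee y')\ge K(x,x')\,K(y,y').
\]
Apply the four functions inequality to
\[
K(x,\cdot)f,\qquad K(y,\cdot)g,\qquad K(x\wedge y,\cdot)f,\qquad K(x\vee y,\cdot)g .
\]
It gives $e^{-sH^0}f\succeq e^{-sH^0}g$, and both functions are again continuous.

Next put $\zeta_j=\min(\cos^{-2}\rho,j)$ and consider the bounded potentials
\[
a=\chi_\epsilon(\rho)(A(t)-\tau)-\ell_m\zeta_j(\rho),\qquad b=\chi_\epsilon(\rho)(B(t)-\tau)-\ell_l\zeta_j(\rho).
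\]
The function $b$ is a product of two non-increasing functions of one variable, plus a function of $\rho$. So $b(x\wedge y)+b(x\vee y)\ge b(x)+b(y)$. Also $a-b$ is decreasing. Therefore
\[
a(x\wedge y)+b(x\vee y)\ge a(x)+b(y),
\]
and $f\succeq g$ implies $e^{sa}f\succeq e^{sb}g$. The Trotter formula now gives $e^{-s(H^0-a)}f\succeq e^{-s(H^0-b)}g$.

As $\epsilon\to0$, the forms converge in the norm of forms on $\mathbb H$, by \eqref{trace}. As $j\to\infty$, they then increase to the forms of $H_{A,m}$ and $H_{B,l}$. In both limits the semigroups converge strongly, which proves the first assertion.

For the second, take $f=g=e^{-t}$, normalize each semigroup by its principal eigenvalue, and let $s\to\infty$.
\end{proof}

\begin{proposition}[Monotone response]\label{response}
Let $A\in\mathcal A$, and suppose that $H=H_{A,0}$ has exactly one negative eigenvalue $-\omega$. Let $\Psi$ be the normalized principal eigenfunction and $\psi$ its trace.
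\begin{itemize}
\item[(a)] If $\ker H\neq\{0\}$, it contains some $W\ne0$ such that $W/\Psi$ is decreasing.
\item[(b)] Let $\ker H=\{0\}$, and let $g\ge0$ be continuous with $g/\psi$ non-increasing on $[0,\infty)$. If $w$ is the even solution of $(P_0+\tau-A)w=g$, then $w/\psi$ is non-increasing on $[0,\infty)$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $F\ge0$ be bounded, continuous and decreasing, and put $a_F=\langle\Psi F,\Psi\rangle$. Proposition \ref{comparison} gives $\Psi\succeq\Psi$, hence $\Psi F\succeq\Psi$, and then $e^{-sH}(\Psi F)\succeq\Psi$. Consequently
\[
Y_s:=e^{-sH}(\Psi F)-a_Fe^{\omega s}\Psi
\]
is orthogonal to $\Psi$, and $Y_s/\Psi$ is decreasing.

(a) As $s\to\infty$, $Y_s$ converges to the projection of $\Psi F$ onto $\ker H$. This projection is non-zero for some $F=e^{-a_1t-a_2\rho}$ with $a_1,a_2\ge0$, by injectivity of the Laplace transform.

(b) Now $H$ is bounded below by a positive constant on $\Psi^\perp$, and
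\[
H^{-1}(\Psi F)=\int_0^\infty Y_s\,ds-\frac{a_F}{\omega}\Psi .
\]
Its ratio to $\Psi$ is decreasing. Take $F=\chi_\epsilon(\rho)\,g(t)/\psi(t)$. By \eqref{trace}, $\Psi F$ converges in $\mathbb H^*$ to the functional $Y\mapsto\int g\,Y(\cdot,0)\,dt$. So $H^{-1}(\Psi F)$ converges in $\mathbb H$ to the extension of $w$. Taking traces finishes the proof.
\end{proof}

We fix the following notation for a ground state $v$:
\begin{itemize}
\item $V=v^{p-2}$, and $U$ is the extension of $v$. It is a positive zero mode of $H_{V,0}$, and hence its principal eigenfunction.
\item $\Psi$ is the principal eigenfunction of $H_{(p-1)V,0}$, and $\psi$ is its trace.
\end{itemize}
By Proposition \ref{comparison},
\begin{equation}\label{order}
U\succeq U,\qquad\Psi\succeq\Psi,\qquad\Psi\succeq U .
\end{equation}

\section{Non-degeneracy and uniqueness}\label{sec4}

\begin{proposition}\label{nondeg}
For every ground state, $L_0$ is invertible on even functions.
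\end{proposition}

\begin{proof}
If $n=2$, or if $n=3$ and $\gamma<\frac12$, we quote \cite[Theorem 1.5]{ADG}. Assume that we are in one of the other cases and that $L_0$ has an even kernel element.

By Proposition \ref{response}(a), we may choose this element $w\neq0$ so that its extension is $W=F\Psi$ with $F$ decreasing. Put $F_0=w/\psi$. By \eqref{Lv},
\begin{equation}\label{orth}
\int_0^\infty F_0\,\psi v^{p-1}\,dt=\int_0^\infty wv^{p-1}\,dt=0 .
\end{equation}
In particular $F_0$ is not constant.

Fix $\rho\in[0,\pi/2]$. By \eqref{order}, the function
\[
t\mapsto\frac{\Psi(t,\rho)\,U(t,\rho)}{\psi(t)\,v(t)^{p-1}}
\]
is positive and non-decreasing, and it tends to infinity. This includes $\rho=\pi/2$, which corresponds to an interior point of the hemisphere. Since $F(t,\rho)\le F_0(t)$, Chebyshev's inequality and \eqref{orth} give
\begin{equation}\label{J}
J(\rho):=\int_0^\infty WU\,dt\le\int_0^\infty F_0\,\Psi U\,dt<0 .
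\end{equation}

On the other hand, $tv'\in L^2$ by \eqref{decay}. Commuting $P_0$ with $t$ shows that $L_0(tv')$ has Fourier transform $\xi\Theta_0'(\xi)\hat v$. This function is orthogonal to $w$, and so is $(P_0+\tau)v=v^{p-1}$. Therefore
\[
\int_\R\big[2\gamma\tau+2\gamma\Theta_0(\xi)-\xi\Theta_0'(\xi)\big]\,\hat w\,\hat v\,d\xi=0 .
\]
By Lemma \ref{virial}, the bracket equals $\int e_\xi(\rho)^2\,d\nu(\rho)$. Here $\nu$ is a non-zero positive measure on $[0,\pi/2]$, and $e_\xi$ is the minimizer in \eqref{fibre} for $m=0$. Since $\hat W=e_\xi\hat w$ and $\hat U=e_\xi\hat v$, Plancherel's theorem gives $\int J\,d\nu=0$. This contradicts \eqref{J}.
\end{proof}

\begin{proposition}\label{unique}
For each $(\tau,p)\in\mathcal P$ there is exactly one ground state. It depends in a $C^1$ way on $(\tau,p)$, with values in $H^\gamma(\R)$.
\end{proposition}

\begin{proof}
The map $(\tau,p,v)\mapsto v-(P_0+\tau)^{-1}v_+^{p-1}$ is $C^1$ on even $H^\gamma$ functions. By Proposition \ref{nondeg} and the implicit function theorem, each ground state lies on a locally unique $C^1$ branch. The solutions on this branch are positive by \eqref{green}, hence decreasing for $t>0$. Their Morse index is locally constant, so they are ground states.

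Follow the branch along the segment from $(\tau,p)$ to $(0,2^*_\gamma)$. Put $I=\int v^p$, so that $I\ge c\int v^2$. The action $E=(\frac12-\frac1p)I$ satisfies
\[
\partial_\tau E=\frac12\int v^2\ge0,\qquad \partial_pE=\frac I{p^2}-\frac1p\int v^p\log v .
\]
Jensen's inequality gives $(p-2)\int v^p\log v\ge I\log c$. Along the segment $\tau$ decreases and $p$ increases, so $\dot E\le CE$. Thus the branch is bounded in $H^\gamma$. It is also bounded away from zero, by the Sobolev inequality.

Bounded sets of even decreasing functions in $H^\gamma(\R)$ are precompact in $L^r$ for subcritical $r>2$. By the equation, the branch is then precompact in $H^\gamma$. Any limit has Morse index at most one on even functions, and exactly one by \eqref{Lv}. So it is a ground state, and the branch extends over the whole segment.

At $(0,2^*_\gamma)$, the function $|x|^{-k}v(\log|x|)$ is a positive finite energy solution of the fractional Yamabe equation in $\R^n$. By \cite{CLO} it is a bubble. So $v$ is a fixed multiple of $\cosh^{-k}t$. All branches therefore have the same endpoint, and they coincide by local uniqueness.
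\end{proof}

In particular the radial minimizer is unique, and each $\lambda_m$ is a continuous function on $\mathcal P$.

\section{Proof of Theorem \ref{thm3}}\label{sec5}

Integrals in this section are over $\R$, and monotonicity refers to $t\ge0$. For a positive weight $\mu$ we write $\langle f\rangle_\mu=\int f\mu\big/\int\mu$.

\medskip
\noindent\textbf{Step 1. Monotone ratios.}
The extension $\Phi$ of $\phi$ is a positive zero mode of $H_{(p-1)V,m}$. Proposition \ref{comparison} gives $\Phi\succeq\Psi$. Together with \eqref{order}, this shows that
\begin{equation}\label{ratios}
\frac\phi\psi,\qquad\frac\psi v,\qquad\frac\phi v,\qquad\frac{\phi^2}{v\psi}\qquad\text{are non-increasing.}
\end{equation}
In particular these ratios are bounded. Put
\[
g=v^{p-3}\phi^2,\qquad w=L_0^{-1}g,\qquad a=\int V\phi^2 .
\]
Then $g/\psi=V\phi^2/(v\psi)$ is non-increasing. By Propositions \ref{nondeg} and \ref{response}(b),
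\begin{equation}\label{wmono}
w/\psi\ \text{ is non-increasing.}
\end{equation}
Also, by \eqref{Lv},
\begin{equation}\label{wmean}
(p-2)\int v^{p-1}w=-\int vg=-a .
\end{equation}

\noindent\textbf{Step 2. The derivatives.}
Denote the objects at nearby parameters by a tilde. Since $\lambda_m=0$ is a simple isolated eigenvalue, $\tilde\phi\to\phi$ in $L^2$, and
\[
\tilde\lambda_m\int\tilde\phi\phi=\int\tilde\phi\,\phi\,\big[\tilde\tau-\tau-(\tilde p-1)\tilde v^{\tilde p-2}+(p-1)v^{p-2}\big].
\]
Because $\phi\le Cv$, the quotients
\[
\phi\,\frac{\tilde v^{\tilde p-2}-v^{\tilde p-2}}{\tilde v-v}
\]
are uniformly bounded, even when $p<3$. They converge pointwise to $(p-2)v^{p-3}\phi$. Proposition \ref{unique} and dominated convergence then show that $\lambda_m$ is differentiable at $(\tau,p)$.

Differentiating \eqref{ODE} gives $L_0\,\partial_\tau v=-v$ and $L_0\,\partial_pv=v^{p-1}\log v$. Hence
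\begin{align}
\partial_\tau\lambda_m&=1+(p-1)(p-2)\int vw,\label{dtau}\\
\partial_p\lambda_m&=-\int V\phi^2\big(1+(p-1)\log v\big)-(p-1)(p-2)\int w\,v^{p-1}\log v .\label{dp}
\end{align}
These expressions are continuous along the zero set of $\lambda_m$, since there $\phi/v\le\phi(0)/v(0)$ is locally uniformly bounded.

\medskip
\noindent\textbf{Step 3. The sign of \eqref{dtau}.}
Apply Chebyshev's inequality with weight $v\psi$ to the non-increasing functions $V$ and $w/\psi$. It gives
\[
\int v^{p-1}w\ \ge\ \langle V\rangle_{v\psi}\int vw .
\]
By \eqref{ratios} and Chebyshev's inequality again, $a=\langle V\rangle_{\phi^2}\ge\langle V\rangle_{v\psi}$. Using \eqref{wmean},
\[
(p-2)\int vw\le-\frac{a}{\langle V\rangle_{v\psi}}\le-1 .
\]
Thus $\partial_\tau\lambda_m\le1-(p-1)=-(p-2)$.

\medskip
\noindent\textbf{Step 4. The sign of \eqref{dp}.}
Now use the weight $v^{p-1}\psi$ and the functions $\log v$ and $w/\psi$. By \eqref{wmono} and \eqref{wmean},
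\[
(p-2)\int w\,v^{p-1}\log v\ \ge\ -a\,\langle\log v\rangle_{v^{p-1}\psi}.
\]
Therefore
\[
\partial_p\lambda_m\le-a\Big[1+(p-1)\big(\langle\log v\rangle_{V\phi^2}-\langle\log v\rangle_{v^{p-1}\psi}\big)\Big].
\]
The ratio of the two weights is $\phi^2/(v\psi)$, which is non-increasing. So the difference of the averages is non-negative, and $\partial_p\lambda_m\le-a$. \qed

\section{Symmetry breaking}\label{sec6}

We first locate the zeros of $\lambda_m$. The lower bound comes from a linearized Kazdan--Warner identity.

\begin{lemma}\label{location}
(a) If $(p-2)(\tau+c)\ge D_m$, then $\lambda_m<0$.

(b) If $\lambda_1=0$ and $p<2^*_\gamma$, then $(p-2)(\tau+c)>(2^*_\gamma-2)c$.
\end{lemma}

\begin{proof}
(a) We have $\int v^p>(\tau+c)\int v^2$. By \eqref{Dm} and \eqref{Lv},
\[
\langle v,L_mv\rangle\le D_m\int v^2-(p-2)\int v^p<0 .
\]

(b) Put $\mu=k+2\gamma$. By \eqref{decay}, $e^t\phi\in L^1\cap L^2$, and $\hat\phi$ is holomorphic in the strip $|\operatorname{Im}\xi|<k+1$. The holomorphic continuation of \eqref{symbol} satisfies
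\[
\Theta_1(\xi+i)=\frac{\mu-i\xi}{k-i\xi}\,\Theta_0(\xi).
\]
Evaluating at $\xi=0$, and separately applying Plancherel's theorem, we get
\[
\int e^tP_1\phi=\frac{\mu c}k\int e^t\phi,\qquad
\int e^t(P_1\phi)(v'+kv)=\int e^t\phi\,(\partial_t+\mu)P_0v .
\]
Insert $P_1\phi=((p-1)V-\tau)\phi$ and $P_0v=v^{p-1}-\tau v$. The terms containing $v'$ cancel. With averages taken for the weight $e^t\phi$, we obtain
\[
(p-1)\langle V\rangle=\tau+\frac{\mu c}k,\qquad k(2^*_\gamma-p)\langle vV\rangle=2\gamma\tau\langle v\rangle .
\]
Since $V$ is a strictly increasing function of $v$, we have $\langle vV\rangle>\langle v\rangle\langle V\rangle$. Hence
\[
2\gamma(p-1)\tau>(2^*_\gamma-p)(k\tau+\mu c).
\]
Finally, $2\gamma(p-1)-k(2^*_\gamma-p)=\mu(p-2)$. So $(p-2)\tau>(2^*_\gamma-p)c$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
A continuous function on an interval whose derivative is negative at each of its zeros has at most one zero. It is positive before that zero and negative after it. By Theorem \ref{thm3}, this applies to $\lambda_m$ in each variable separately.

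At $(0,2^*_\gamma)$, translations of the bubble give the positive element $\cosh^{-k-1}t$ of $\ker L_1$. So $\lambda_1(0,2^*_\gamma)=0$, and hence $\lambda_1(0,p)>0$ for $p<2^*_\gamma$. The symbols increase strictly with $m$, so $\lambda_m\le0$ implies $\lambda_l<\lambda_m$ for $l<m$. Thus $\lambda_m(0,p)>0$ for all $m\ge1$, except when $m=1$ and $p=2^*_\gamma$.

By Lemma \ref{location}(a), $\lambda_m<0$ for large $\tau$. So $\lambda_m(\cdot,p)$ has exactly one zero $\tau_m(p)$. These zeros increase strictly with $m$, and $\tau_1(2^*_\gamma)=0$. Continuity and the sign pattern of $\lambda_m$ make $\tau_m$ continuous. By Step 2 of Section \ref{sec5} it is $C^1$, with
\[
\tau_m'=-\frac{\partial_p\lambda_m}{\partial_\tau\lambda_m}<0 .
\]

The operator $L_0$ has Morse index one and kernel $\langle v'\rangle$. For $m\ge1$ we have $\Theta_m>\Theta_0$, so $L_m$ cannot be non-positive on a two-dimensional subspace. Thus $\lambda_m$ is its only possible non-positive eigenvalue. This proves the statements on the index and the kernel.

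For the last assertion, consider the equation $z=(P+\tau)^{-1}z_+^{p-1}$ on the subspace of $H^\gamma(\C)$ of functions that are even in $t$ and invariant under $O(n-1)$. This subspace contains one spherical harmonic of each degree. The linearization at the radial minimizer is the identity minus a compact operator, and exactly one of its eigenvalues changes sign at $\tau_m(p)$. Krasnosel'skii's theorem for odd crossing numbers \cite[Section II.4]{K} gives solutions that approach the radial branch there without lying on it. They are positive by the maximum principle. They are non-radial by the local uniqueness in Proposition \ref{unique}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Uniqueness is Proposition \ref{unique}. By Lemma \ref{location}(b), $\tau_1(p)\to\infty$ as $p\to2$. So $\tau_1$ is a decreasing $C^1$ diffeomorphism of $(2,2^*_\gamma]$ onto $[0,\infty)$. Since $\beta-\alpha=\frac np-k$, we define
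\[
h(\alpha)=\alpha-k+\frac n{\tau_1^{-1}(C(\alpha))}.
\]
Then $h(\alpha)-\alpha$ decreases strictly from $\gamma$ to $0$, and $\lambda_1$ has the sign of $\beta-h(\alpha)$. The bounds \eqref{bounds} follow from Lemma \ref{location}.

On perturbations orthogonal to $v^{p-1}$, the second variation of the quotient in \eqref{cyl} is a positive multiple of the form of $L$.

If $\lambda_1<0$, this form is negative on the product of the first eigenfunction of $L_1$ with a spherical harmonic of degree one. So $v$ is not a local minimizer. A minimizer of \eqref{CKN} that is radial would coincide with $v$ up to the symmetries, and this proves (i).

If $\lambda_1=0$, then $\ker L$ is spanned by $v'$ and the $n$ functions $\phi\,\theta_j$. This proves (ii).

If $\lambda_1>0$, then $L_m\ge\lambda_1$ for all $m\ge1$. Also, $L_0$ is coercive on the orthogonal complement of $v^{p-1}$ and $v'$, by minimality and Proposition \ref{nondeg}. The quotient is $C^2$ on $H^\gamma(\C)\setminus\{0\}$, and (iii) follows.
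\end{proof}

\section{Appendix A: An identity for the symbol}

\begin{lemma}\label{virial}
Let $n\ge3$, and let $e_\xi$ be the minimizer in \eqref{fibre} for $m=0$. Then
\[
2\gamma\Theta_0(\xi)-\xi\Theta_0'(\xi)=\int_0^{\pi/2}b\,e_\xi^2\,\varpi\,d\rho+\frac{\pi d_\gamma}2\,\mathbf 1_{\{n=3\}}\,e_\xi(\pi/2)^2,
\]
where
\[
b(\rho)=2\Big(\gamma^2-\frac14\Big)\frac{1-\rho\cot\rho}{\sin^2\rho}+\frac{(n-1)(n-3)}2\cdot\frac{1+\rho\tan\rho}{\cos^2\rho}.
\]
Moreover, $b\ge1$ if $n\ge4$, and $b\ge0$ if $n=3$ and $\gamma\ge\frac12$.
\end{lemma}

\begin{proof}
The function $f=(\varpi/d_\gamma)^{1/2}e_\xi$ solves $f''=(Q+\xi^2)f$, where
\[
Q=\frac{\gamma^2-\frac14}{\sin^2\rho}+\frac{(n-1)(n-3)}{4\cos^2\rho}.
\]
Note that $b=2Q+\rho Q'$. Set
\[
\mathcal B=\rho\big(f'^2-(Q+\xi^2)f^2\big)-ff',\qquad\text{so that}\qquad \mathcal B'=-(b+2\xi^2)f^2 .
\]
Near $\rho=0$,
\[
f=\rho^{\frac12-\gamma}\big(1+O(\rho^2)\big)-\frac{\Theta_0(\xi)}{2\gamma d_\gamma}\,\rho^{\frac12+\gamma}\big(1+O(\rho^2)\big).
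\]
This gives $\mathcal B(0^+)=2\gamma\Theta_0(\xi)/d_\gamma$.

Near $\rho=\pi/2$ we have $f\sim e_\xi(\pi/2)\cos^{(n-1)/2}\rho$. So $\mathcal B$ tends to $\frac\pi2e_\xi(\pi/2)^2$ if $n=3$, and to $0$ if $n\ge4$.

Differentiating \eqref{fibre} gives $\xi\Theta_0'=2\xi^2d_\gamma\int f^2$. The identity now follows by integrating $\mathcal B'$. The bounds on $b$ follow from $0\le1-\rho\cot\rho\le\sin^2\rho$.
\end{proof}

In the proof of Proposition \ref{nondeg}, $\nu$ is the measure in this lemma plus the point mass $2\gamma\tau\,\delta_0$.

\end{document}
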